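\documentclass[twocolumn,nofootinbib,prd,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\pagestyle{plain}

\title{Complete Mirage Unification at a Deflected Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In deflected mirage mediation the gaugino masses unify at a scale that the messengers can shift, while the trilinear couplings and scalar masses generally fail to unify there. We derive necessary and sufficient one-loop conditions for all of these soft terms to unify at the deflected scale, independently of the F terms. The conditions include the top Yukawa coupling and allow for gauge messengers and messenger-matter couplings. We solve them in two explicit models, one of which yields the soft terms of TeV scale mirage mediation from the original KKLT ratio of anomaly to modulus mediation. We also prove a sharp inequality showing that ordinary messengers cannot do this, whatever their number, masses and F terms.
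\end{abstract}
\maketitle

If superpartners are discovered, the pattern of their masses will be our main evidence about how supersymmetry is broken. The most informative patterns are those in which the soft terms of the minimal supersymmetric standard model (MSSM) become simple at a single energy scale.

One such pattern arises in the moduli stabilization scenario of Kachru, Kallosh, Linde, and Trivedi (KKLT) \cite{KKLT}, where modulus and anomaly mediation are comparable \cite{CFNO}. For suitable modular weights, the gaugino masses, trilinear couplings, and scalar masses all take their pure modulus mediated values at a mirage scale $M_{\rm G}(m_{3/2}/M_P)^{\alpha_{\rm m}/2}$ \cite{mirage}. Here $M_{\rm G}\simeq 2\times10^{16}$ GeV, $M_P$ is the reduced Planck mass, and $\alpha_{\rm m}$ measures the ratio of anomaly to modulus mediation. For $\alpha_{\rm m}=2$ the mirage scale is near a TeV and the Higgs soft mass can vanish there, which eases the little hierarchy problem \cite{little}. The KKLT model, however, gives $\alpha_{\rm m}=1$.

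Everett, Kim, Ouyang, and Zurek \cite{DMM} (see also \cite{NOY}) added messengers, as in deflected anomaly mediation \cite{PR}. They showed that the gaugino masses then unify at a deflected scale, which can be a TeV even for $\alpha_{\rm m}=1$. They also found that the scalar masses do not unify there, so that the fine-tuning is not much improved. Endo and Yoshioka \cite{EY} gave general conditions for the unification of the gauginos. Choi {\it et al.}\ \cite{CJNOY} obtained the low energy soft terms analytically and noted that the light sfermions return to their mirage values when the deflection vanishes. Later work has treated naturalness and collider signatures \cite{pheno}, and soft terms in the presence of messenger-matter couplings \cite{Wang}. To our knowledge, it has remained open whether the whole spectrum can unify at a deflected scale.

In this letter, we show that it can, and we determine when. We first reduce the question, for a general messenger threshold, to three conditions on the supersymmetric couplings. We then prove that chiral messengers without couplings to matter always fail, by an amount at least quadratic in the deflection. Finally, we solve the conditions with gauge messengers at $M_{\rm G}$, and with chiral messengers at an intermediate scale.

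Let us begin with the setup. The mediators are the modulus $T$, the compensator $C$, and a singlet $X$ to which all messenger masses are proportional. Their F terms are taken to be real, and we write
\begin{equation}
m_0=\frac{F^T}{T+\overline T},\quad
\phi_C=\frac{1}{16\pi^2}\frac{F^C}{C},\quad
\phi_X=\frac{1}{16\pi^2}\frac{F^X}{X}.
\end{equation}
As in \cite{DMM}, $F^C/C=\alpha_{\rm m}m_0\ln(M_P/m_{3/2})$ and $\phi_X=\alpha_{\rm g}\phi_C$. A superpotential $X^n$ stabilizes $X$ with $\alpha_{\rm g}=-2/(n-1)$ \cite{DMM,PR}. We work at leading order, with one-loop running, tree-level matching, and $\phi_C,\phi_X\sim m_0$. The couplings of $X$ are assumed small enough to be left out of the running. We also omit the hypercharge D term. It adds a multiple of the hypercharge to $m_i^2$, cancels in every gauge invariant sum, and feeds into no other soft term.

At the cutoff $\Lambda$ the gauge kinetic functions are $f_a=k_aT$, with constant $k_a$. The wavefunction factors are $Z_i=(T+\overline T)^{w_i}$, where $w_i=1-n_i$ and $n_i$ is the modular weight. The holomorphic Yukawa couplings $y^0_{ijk}$ are constant. For every Yukawa coupling kept in the running we impose the usual mirage condition \cite{mirage}
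\begin{equation}
\label{sumrule}
w_i+w_j+w_k=1 .
\end{equation}
We take the anomalous dimensions to be diagonal. With $u_a=1/g_a^2$, and a dot denoting $-8\pi^2\,d/d\ln\mu$, the renormalization group equations are
\begin{eqnarray}
\label{rge}
&&\dot u_a=b_a,\qquad \dot Z_i/Z_i=-\gamma_i,\\
&&\gamma_i=2\sum_a c_a^i\,g_a^2-\frac12\sum_{jk}|y_{ijk}|^2,\nonumber
\end{eqnarray}
in which $c_a^i$ is the quadratic Casimir and $|y_{ijk}|^2=|y^0_{ijk}|^2/(Z_iZ_jZ_k)$.

The theory above the messenger scale $M_{\rm mess}$ may have extra Yukawa couplings, and a larger gauge group of the same rank that is broken in proportion to $X$. We require only that the MSSM $u_a$ be constant linear combinations of the high energy ones, and that each light field be a constant linear combination of fields of equal weight. Unprimed $b_a,\gamma_i,\dot\gamma_i$ are those of the MSSM. Primed ones are the corresponding derivatives of the light $u_a$ and $\ln Z_i$ along the high energy flow.

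We say that mirage unification is {\it complete} if there are a scale $M_{\rm mirage}$ and a mass $m_*\neq0$ such that the low energy soft terms, evolved with the MSSM equations to that scale, obey
\begin{equation}
\label{complete}
M_a=m_*,\quad A_{ijk}=(w_i+w_j+w_k)\,m_*,\quad m_i^2=w_i\,m_*^2 .
\end{equation}
Define
\begin{equation}
\label{eps}
t=\frac{1}{8\pi^2}\ln\frac{\Lambda}{M_{\rm mess}},\qquad \epsilon=-\phi_X-m_0t .
\end{equation}
We will see that for $\epsilon=0$ the messengers cause no deflection. For $\epsilon\neq0$, the conditions for complete unification are as follows (all couplings are evaluated at $M_{\rm mess}$):\\

\noindent $\bullet$ {\bf Gaugino masses}: there are numbers $\kappa$ and $\beta$ such that, for $a=1,2,3$,
\begin{equation}
\label{c1}
b_a'=\kappa\, b_a+\beta\, u_a .
\end{equation}

\noindent $\bullet$ {\bf Trilinear scalar couplings}: for each light field,
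\begin{equation}
\label{c2}
e_i\equiv\gamma_i'-\kappa\,\gamma_i+\beta\,w_i=0 .
\end{equation}

\noindent $\bullet$ {\bf Soft scalar mass-squared parameters}: for each light field,
\begin{equation}
\label{c3}
h_i\equiv\dot\gamma_i'-\kappa^2\dot\gamma_i+2\kappa\beta\,\gamma_i-\beta^2w_i=0 .
\end{equation}

More precisely, our main result has two parts. (i) If Eqs.~(\ref{c1})--(\ref{c3}) hold, unification is complete for all F terms with $m_*\neq0$, where
\begin{eqnarray}
\label{scale}
m_*&=&m_0+\beta\epsilon,\\
M_{\rm mirage}&=&M_{\rm mess}\exp\left[-\frac{8\pi^2(\phi_C+\phi_X+\kappa\epsilon)}{m_*}\right].\nonumber
\end{eqnarray}
(ii) Conversely, if unification is complete for two choices of F terms with $\epsilon\neq0$ and different values of $m_0/\epsilon$, then Eqs.~(\ref{c1})--(\ref{c3}) hold.

To prove this we continue the couplings into superspace \cite{GR}. For real F terms they depend only on $x=\theta^2+\bar\theta^2$, and
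\begin{equation}
\label{soft}
M_a=\partial_x\ln u_a,\quad A_i=\partial_x\ln Z_i,\quad m_i^2=-\partial_x^2\ln Z_i
\end{equation}
at $x=0$, with $A_{ijk}=A_i+A_j+A_k$. Let ${\cal R}_s$ and ${\cal R}'_s$ denote the MSSM and high energy flows for a running time $s$, and let ${\cal D}_k$ be the rescaling $u_a\to ku_a$, $Z_i\to k^{w_i}Z_i$. By Eq.~(\ref{sumrule}), ${\cal D}_k$ divides every $g_a^2$ and $|y_{ijk}|^2$, and hence every $\gamma_i$, by $k$. Eq.~(\ref{rge}) then gives
\begin{equation}
\label{comm}
{\cal R}_{ks}{\cal D}_k={\cal D}_k{\cal R}_s ,
\end{equation}
and likewise for ${\cal R}'$. Our assumptions ensure that ${\cal D}_k$ also commutes with the matching.

This scaling property is what lies behind ordinary mirage unification \cite{mirage}. Let $P$ stand for the MSSM couplings at $M_{\rm mess}$ and $x=0$, and put $\sigma=\ln(M_{\rm mess}/\mu)/8\pi^2$. Suppose that the couplings at $\mu$ are
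\begin{equation}
\label{pure}
{\cal R}_{\sigma+\phi x}{\cal D}_{1+m_*x}P={\cal D}_{1+m_*x}{\cal R}_{(\sigma+\phi x)/(1+m_*x)}P
\end{equation}
for some $\phi$. At $\sigma=\phi/m_*$ the running time on the right is independent of $x$, and Eq.~(\ref{soft}) gives Eq.~(\ref{complete}).

Now consider the actual couplings. The modulus acts on the boundary values as ${\cal D}_{1+m_0x}$. The cutoff scales as $|C|$ and the messenger masses as $|CX|$, so that $t\to t-\phi_Xx$ and $\sigma\to\sigma+(\phi_C+\phi_X)x$. Let $\Pi(\eta)$ be the light couplings obtained by running from $\Lambda$ for a time $t+\eta$ at $x=0$, so that $\Pi(0)=P$. Using Eq.~(\ref{comm}) to move the rescaling through ${\cal R}'$, the couplings at $\mu$ are
\begin{equation}
\label{actual}
{\cal R}_{\sigma+(\phi_C+\phi_X)x}\,{\cal D}_{1+m_0x}\,\Pi(\eta),\qquad
\eta=\frac{\epsilon x}{1+m_0x}.
\end{equation}
For $\epsilon=0$ this is already of the form (\ref{pure}), with $m_*=m_0$ and the undeflected mirage scale $\Lambda\exp(-8\pi^2\phi_C/m_0)$.

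For $\epsilon\neq0$, Eq.~(\ref{actual}) gives the invariants
\begin{equation}
M_a(\mu)u_a(\mu)=m_0u_a+\epsilon b_a'+(\phi_C+\phi_X)b_a .
\end{equation}
The gauginos meet at the value $m_*$ at $\sigma=\sigma_*$ exactly when the right side equals $m_*(u_a+b_a\sigma_*)$. This is Eq.~(\ref{c1}), with $m_*$ and $\sigma_*$ as in Eq.~(\ref{scale}). The numbers $\kappa$ and $\beta$ are unique, since the $u_a$ are positive while the $b_a=(33/5,1,-3)$ have both signs.

Given Eq.~(\ref{c1}), we compare $\Pi(\eta)$ with
\begin{equation}
\widetilde\Pi(\eta)={\cal R}_{\kappa\eta}{\cal D}_{1+\beta\eta}P={\cal D}_{1+\beta\eta}{\cal R}_{\kappa\eta/(1+\beta\eta)}P .
\end{equation}
The two have identical gauge couplings. Relative to $P$, their values of $\ln Z_i$ are, through order $\eta^2$,
\begin{eqnarray}
\Pi:&&-\gamma_i'\eta-\tfrac12\dot\gamma_i'\eta^2,\\
\widetilde\Pi:&&(\beta w_i-\kappa\gamma_i)\eta
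-\tfrac12(\beta^2w_i-2\kappa\beta\gamma_i+\kappa^2\dot\gamma_i)\eta^2.\nonumber
\end{eqnarray}
The difference is
\begin{equation}
\label{diff}
-e_i\eta-\tfrac12h_i\eta^2=-\epsilon e_i\,x+\left(m_0\epsilon e_i-\tfrac12\epsilon^2h_i\right)x^2 .
\end{equation}
On the other hand, Eq.~(\ref{comm}) implies
\begin{equation}
{\cal D}_{1+m_0x}\widetilde\Pi(\eta)={\cal R}_{\kappa\epsilon x}{\cal D}_{1+(m_0+\beta\epsilon)x}P .
\end{equation}
Replacing $\Pi$ by $\widetilde\Pi$ in Eq.~(\ref{actual}) therefore gives Eq.~(\ref{pure}), with $\phi=\phi_C+\phi_X+\kappa\epsilon$. If $e_i=h_i=0$, the replacement changes nothing, because $x^3=0$. This proves (i).

For (ii), let the difference (\ref{diff}) evolve into $a_ix+q_ix^2$ under the MSSM flow. At first order in $x$,
\begin{equation}
\label{lin}
\dot a_i=-\frac12\sum_{jk}|y_{ijk}|^2(a_i+a_j+a_k).
\end{equation}
The sums $a_i+a_j+a_k$ on the right are the deviations of the $A_{ijk}$ from Eq.~(\ref{pure}), and they obey a closed homogeneous linear system. If they vanish at $M_{\rm mirage}$, they vanish at all scales and the $a_i$ are constant. Then the $q_i$ also obey Eq.~(\ref{lin}), and the shift of $\sigma$ by a multiple of $x$ does not affect the difference. The deviation of $m_i^2$ is thus $-2q_i$. It vanishes for all $i$ at $M_{\rm mirage}$ only if the $q_i$ vanish at the threshold, which requires $h_i=2(m_0/\epsilon)e_i$. Two different values of $m_0/\epsilon$ force $e_i=h_i=0$, which proves (ii).

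As a check, consider the model of \cite{DMM}, with $f_a=T$, $\Lambda=M_{\rm G}$, and $N$ pairs of $SU(5)$ fundamentals. Eq.~(\ref{c1}) holds with $\beta=N/(u_0+Nt)$ and $\kappa=1-\beta t$, where $u_0={\rm Re}\,T$. Eq.~(\ref{scale}) becomes the known result
\begin{equation}
\label{rho}
M_{\rm mirage}=M_{\rm G}\left(\frac{m_{3/2}}{M_P}\right)^{\alpha_{\rm m}\rho/2},\qquad \rho=\frac{m_0}{m_*},
\end{equation}
with $\rho=(u_0+Nt)/(u_0-N\phi_X/m_0)$. But $\gamma_i'=\gamma_i$, so $e_i=\beta(w_i+t\gamma_i)$. This is positive for a light generation field with $w_i\geq0$.

One might hope to cancel this mismatch between several thresholds. Let us show that this is impossible. Keep $f_a=T$ and $\Lambda=M_{\rm G}$, and take any number of complete $SU(5)$ multiplets of chiral messengers with no Yukawa couplings to MSSM fields. The $j$th set has index $N_j>0$, a threshold at running time $t_j>0$, and its own F term $\phi_j$ in place of $\phi_X$. At running time $s$ below $M_{\rm G}$,
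\begin{equation}
u_a=u_0(1+m_0x)+b_as+\sum_jN_j\min(s,\,t_j-\phi_jx),
\end{equation}
which we assume to be positive. The gauginos unify at $s=\phi_C/m_*$, which is the scale (\ref{rho}), with
\begin{equation}
m_*=\frac{m_0u_0-\sum_jN_j\phi_j}{u_0+\sum_jN_jt_j}.
\end{equation}
Put $N=\sum_jN_j$ and $b_a^+=\max(b_a,0)$. We claim that, at $M_{\rm mirage}$, every field with negligible Yukawa couplings obeys
\begin{eqnarray}
\label{bound}
&&m_i^2-2m_*A_i+w_im_*^2\nonumber\\
&&\qquad\geq(m_0-m_*)^2\Big[w_i+\sum_a\frac{2c_a^i}{N+b_a^+}\Big].
\end{eqnarray}
The left side vanishes on the pattern $A_i=w_im_*$, $m_i^2=w_im_*^2$. The right side does not depend on how the messenger masses and F terms are distributed.

To see this, set $s=(1+m_*x)r$ and $\xi=x/(1+m_*x)$. Then $u_a=(1+m_*x)\hat u_a$, where
\begin{equation}
\hat u_a=u_0+(m_0-m_*)u_0\xi+b_ar+\sum_jN_j\min(r,\,t_j+\epsilon_j\xi)
\end{equation}
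and $\epsilon_j=-\phi_j-m_*t_j$. By the definition of $m_*$, $\hat u_a$ is independent of $\xi$ beyond the last threshold. Fix $r_1$ in that region and let $J_a(\xi)=\int_0^{r_1}dr/\hat u_a$. The mirage scale lies at $r=\phi_C/m_*$ for all $x$. At that scale, therefore, $\ln Z_i=w_i\ln(1+m_*x)+\Delta_i(\xi)$ up to a constant, with
\begin{equation}
\Delta_i=w_i\ln[1+(m_0-m_*)\xi]-\sum_a2c_a^iJ_a(\xi).
\end{equation}
Since $\xi=x-m_*x^2$, we find $A_i=w_im_*+\partial_\xi\Delta_i$ and $m_i^2=w_im_*^2+2m_*\partial_\xi\Delta_i-\partial_\xi^2\Delta_i$ at $\xi=0$. The first derivative cancels in
\begin{equation}
\label{identity}
m_i^2-2m_*A_i+w_im_*^2=w_i(m_0-m_*)^2+\sum_a2c_a^iI_a,
\end{equation}
in which $I_a=\partial_\xi^2J_a(0)$.

Write $u(r)=\hat u_a|_{\xi=0}$ and $v(r)=\partial_\xi\hat u_a$. The function $v$ starts at $(m_0-m_*)u_0$, jumps by $N_j\epsilon_j$ at $r=t_j+\epsilon_j\xi$, and ends at zero. Differentiating $\partial_\xi J_a=-\int v\,dr/\hat u_a^2$ once more, including the motion of the jumps, gives a sum of squares:
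\begin{equation}
\label{squares}
I_a=\int_0^{r_1}\frac{2v^2}{u^3}\,dr+\sum_j\frac{N_j\epsilon_j^2}{u(t_j)^2}.
\end{equation}
For any continuous and piecewise smooth $\psi(r)$, integration by parts gives
\begin{equation}
v(0)\psi(0)=-\int_0^{r_1}v\,\dot\psi\,dr-\sum_jN_j\epsilon_j\psi(t_j),
\end{equation}
where the dot is $d/dr$. The Cauchy-Schwarz inequality then yields $v(0)^2\psi(0)^2\leq I_aK$, with
\begin{equation}
K=\frac12\int_0^{r_1}u^3\dot\psi^2\,dr+\sum_jN_ju(t_j)^2\psi(t_j)^2 .
\end{equation}
Let $u$ take its maximum $u_p\geq u_0$ on $[0,r_1]$ at $r_p$. Choose $\psi=1/u^2$ for $r\leq r_p$ and $\psi=1/u_p^2$ afterwards. Because $\dot u$ drops by $N_j$ at $t_j$, the contribution of $r<r_p$ to $K$ is the total change of $-\dot u/u^2$, namely
\begin{equation}
\frac{b_a+N}{u_0^2}-\frac{1}{u_p^2}\Big(b_a+\sum_{t_j\geq r_p}N_j\Big).
\end{equation}
Each remaining threshold contributes at most $N_j/u_p^2$. Hence
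\begin{equation}
K\leq\frac{b_a+N}{u_0^2}-\frac{b_a}{u_p^2}\leq\frac{N+b_a^+}{u_0^2}.
\end{equation}
As $v(0)\psi(0)=(m_0-m_*)/u_0$, we obtain $I_a\geq(m_0-m_*)^2/(N+b_a^+)$, and Eq.~(\ref{bound}) follows.

The bound on each $I_a$ is optimal. For a single threshold, Eq.~(\ref{squares}) gives
\begin{equation}
I_a=(m_0-m_*)^2\left[\frac{1-\zeta^2}{b_a+N}+\frac{\zeta^2}{N}\right],\quad\zeta=\frac{u_0}{u(t_1)}.
\end{equation}
This approaches the bound as $t_1\to0$ for $SU(3)$, and as $u_0\to0$ for $SU(2)$ and $U(1)$.

A statement about physical parameters follows on summing Eq.~(\ref{bound}) over the fields of the electron Yukawa coupling.\footnote{If $y_b$ and $y_\tau$ are not negligible, subtract $\frac32(m^2_{D_3}-m^2_{D_1})+\frac12(m^2_{E_3}-m^2_{E_1})$ from $m^2_{H_d}$, and subtract $\frac98(A_b-A_d)-\frac38(A_t-A_u)+\frac13(A_\tau-A_e)$ from $A_e$. For generation independent weights this removes the Yukawa contributions to $\ln Z_{H_d}$ exactly. Both combinations vanish on the pattern (\ref{complete}).} With $w=w_L+w_E+w_{H_d}$,
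\begin{eqnarray}
\label{electron}
&&m_L^2+m_E^2+m_{H_d}^2-2m_*A_e+w\,m_*^2\\
&&\qquad\geq(\rho-1)^2m_*^2\left[w+\frac{3}{N+1}+\frac{9}{5N+33}\right].\nonumber
\end{eqnarray}
For $w\geq0$, complete unification thus requires $\rho=1$. Eq.~(\ref{squares}) shows that it even requires every $\epsilon_j$ to vanish. A TeV mirage scale with $\alpha_{\rm m}=1$ needs $\rho\simeq2$, and for $w=1$ and $N=3$ the mismatch is then at least $31m_*^2/16$. Nor does it help to aim at a mirage pattern with some other total weight $\widetilde w$. The left side of Eq.~(\ref{electron}) would be $(w-\widetilde w)m_*^2$, so $\rho\geq2$ would force $\widetilde w<0$ and a tachyonic soft mass.

We therefore turn to gauge messengers and messenger-matter couplings. There is a simple way to satisfy Eqs.~(\ref{c1})--(\ref{c3}) together. Suppose that at $M_{\rm mess}$ the high energy theory obeys
\begin{equation}
\label{ray}
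b_a'=\beta u_a,\qquad\gamma_i'=-\beta w_i
\end{equation}
for every gauge factor, and for every chiral field that is light or has a Yukawa coupling. Applying ${\cal D}_{1+\beta\eta}$ to these couplings then solves Eq.~(\ref{rge}) in the running time $\eta$, since it divides each $\gamma_i'$ by $1+\beta\eta$. Hence $\Pi(\eta)={\cal D}_{1+\beta\eta}P$, and all three conditions hold with $\kappa=0$. Trajectories of this kind, with fixed ratios of couplings, are well known, and so are the soft terms that they preserve \cite{fixed,KR,finite}. What we have shown is that leaving one at a threshold with an arbitrary $F^X$ produces an exact one-loop mirage trajectory of the MSSM.

Our first example has $\beta=0$. We use the finite $SU(5)$ theory of \cite{finite}, with $f=T$, three generations, four Higgs pairs, an adjoint $\Sigma$, and
\begin{eqnarray}
W&=&\sum_{f=1}^3\left(\tfrac12g_u\,{\bf10}_f{\bf10}_fH_f+g_d\,{\bf10}_f\overline{\bf5}_f\overline H_f\right)\nonumber\\
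&&+\,g_4\overline H_4\Sigma H_4+\tfrac13g_\Sigma\,{\rm tr}\,\Sigma^3 .
\end{eqnarray}
Its one-loop beta function and anomalous dimensions vanish for $(g_u^2,g_d^2,g_4^2,g_\Sigma^2)=(\frac85,\frac65,1,\frac{15}7)\,g^2$ \cite{finite}. Eq.~(\ref{ray}) then holds for any weights that obey Eq.~(\ref{sumrule}). We generate all the mass terms from $X$:
\begin{equation}
\label{WX}
W_X=\lambda X\Big({\rm tr}\,\Sigma^2+\sum_{p,q=1}^4\nu_{pq}\overline H_pH_q\Big)-\frac{40\lambda^3X^3}{g_\Sigma^2},
\end{equation}
with $\lambda\ll g$. The F terms of $\Sigma$ vanish along $\Sigma=(2\lambda X/g_\Sigma)\,{\rm diag}(2,2,2,-3,-3)$. The last term of Eq.~(\ref{WX}) is chosen to cancel the superpotential in this direction, leaving $X$ to be stabilized as in \cite{DMM}. The heavy vector bosons act as gauge messengers (compare \cite{DKK}), and $M_{\rm mess}=M_{\rm G}$.

We choose $\nu_{pq}$ so that the doublet mass matrix has rank three, with light states $H_u=\cos\vartheta\,H_3+\sin\vartheta\,H_4$ and $H_d=\overline H_4$, where $\sin\vartheta\neq0$. The triplet mass matrix differs from it only in the $44$ entry, whose cofactor is nonzero, so all the triplets are heavy. The angle $\vartheta$ fixes $y_t=g_u\cos\vartheta$. The other Yukawa couplings can arise from small admixtures, which we neglect. Eq.~(\ref{scale}) now gives $m_*=m_0$ and
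\begin{equation}
\label{finitescale}
M_{\rm mirage}=M_{\rm G}\left(\frac{m_{3/2}}{M_P}\right)^{\alpha_{\rm m}(1+\alpha_{\rm g})/2}.
\end{equation}
In effect $CX$ replaces the compensator, a mechanism familiar from \cite{PR}.

Table~\ref{points} shows two choices of weights. At point A all weights are $1/3$, and every scalar has the same mass at the deflected scale. At point B the generations have weight $1/2$, while $w_\Sigma=1/3$, $w_{\overline H_4}=2/3$, and all other Higgs fields have weight zero. In both cases each light doublet has a definite weight, as required.

\begin{table}
\caption{Soft terms at $M_{\rm mirage}$, in units of $m_*$ or $m_*^2$. The entries hold for all $\alpha_{\rm m}$ and $\alpha_{\rm g}$, and the sfermion masses are generation independent. Point C has $N=12$, and its scalar entries are rounded.}
\label{points}
\begin{tabular}{c|cc|cccccc}
\hline\hline
Point & $M_a$ & $A_t$ & $m_Q^2$ & $m_{U,D}^2$ & $m_L^2$ & $m_E^2$ & $m_{H_u}^2$ & $m_{H_d}^2$\\
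\hline
A & 1 & 1 & 1/3 & 1/3 & 1/3 & 1/3 & 1/3 & 1/3\\
B & 1 & 1 & 1/2 & 1/2 & 1/2 & 1/2 & 0 & 2/3\\
C & 1 & 1 & 0.317 & 0.350 & 0.284 & 0.383 & 0.333 & 0.184\\
\hline\hline
\end{tabular}
\end{table}

Our second example, point C, has the standard model gauge group and only chiral messengers, at an intermediate scale. We take $b_a'=b_a+N$ with $N\geq4$, and $k_a\propto b_a'$, so that the first condition in Eq.~(\ref{ray}) holds. These are the coupling ratios that are approached in strong unification \cite{KR}. Below the threshold $u_a(\mu)=N/\beta+b_a(\sigma+1/\beta)$, so the usual apparent unification of the MSSM gauge couplings is retained, with $\beta=4\pi N\alpha_{\rm G}$ and $\ln(M_{\rm G}/M_{\rm mess})=8\pi^2/\beta$. For $N=12$ and $\alpha_{\rm G}\simeq1/24$, this gives $M_{\rm mess}\simeq7\times10^{10}$ GeV. The cutoff lies between $M_{\rm mess}$ and $M_{\rm G}$.

Each generation is completed to the field content of a ${\bf27}$ of $E_6$, by adding doublets $H_u,H_d$, diquark triplets $\Omega,\overline\Omega$, and singlets $\nu^c,S$ \cite{E6}. We add one more doublet pair $H',\overline H{}'$, a singlet $S'$, and $N-3$ pairs of fundamentals that couple only to $X$. The Yukawa couplings are listed in Table~\ref{yuk}, and they conserve baryon and lepton number. The masses $\propto X$ are chosen to leave light only the quarks, the leptons, the third generation $H_u$, and $\overline H{}'$, which serves as the MSSM $H_d$. (Each $\nu^c$ is paired with a further singlet.)

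Let $d_i$ be the dimension of the $i$th multiplet. A given Yukawa coupling contributes the same amount to $d_i\gamma_i'$ for each of its legs, and we write this amount as $-\beta\ell$. With $p_a=1/b_a'$, the second condition in Eq.~(\ref{ray}) is the linear system
\begin{equation}
\label{loads}
\sum_{{\rm legs\ of}\ i}\ell=d_i\Big(w_i+2\sum_ac_a^ip_a\Big).
\end{equation}
For the fields in the ${\bf27}$'s we take
\begin{equation}
w_i=\tfrac13-\delta\,(B+L)_i,\qquad\delta=\tfrac34p_2-\tfrac3{20}p_1,
\end{equation}
where $\Omega$ has $B=-2/3$. For the others we take $w_{H'}=w_{\overline H{}'}=\frac14-\frac34p_2-\frac3{20}p_1$ and $w_{S'}=1-2w_{H'}$. These weights obey Eq.~(\ref{sumrule}). Substitution shows that the entries of Table~\ref{yuk} solve Eq.~(\ref{loads}), with the coupling $QQ\Omega$ counted twice for $Q$. They are all positive for $0<z<1/3$.

The only large coupling left among the light fields is the top Yukawa coupling, with $y_t^2=\beta\ell_{QU^cH_u}/6$. For $N=12$ the free parameter $z$ lets $y_t(M_{\rm mess})$ range from $0.47$ to $0.76$. Unification is complete at the scale (\ref{scale}) with $\kappa=0$. The squark and slepton masses there lie within $8\%$ of $m_*/\sqrt3$.

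\begin{table}
\caption{The Yukawa couplings at point C. The first eight are repeated in each generation.}
\label{yuk}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
\hline\hline
Coupling & \multicolumn{1}{c}{$\ell$}\\
\hline
$QU^cH_u$ & $\frac13-z+3\delta+\frac65p_1$\\
$QD^cH_d$ & $\frac13-z+3\delta$\\
$LE^cH_d$ & $\frac13+\delta+\frac65p_1$\\
$L\nu^cH_u$ & $\frac13+\delta$\\
$SH_uH_d$ & $z$\\
$S\Omega\overline\Omega$ & $\frac13-z$\\
$QQ\Omega$ & $\frac23+z+2\delta+8p_3+\frac25p_1$\\
$U^cD^c\overline\Omega$ & $\frac23+z-2\delta+8p_3+\frac25p_1$\\
$S'H'\overline H{}'$ & $\frac12+\frac32p_2+\frac3{10}p_1$\\
\hline\hline
\end{tabular}
\end{table}

At points A and C, $m_{H_u}^2$ is positive at the mirage scale, so radiative electroweak symmetry breaking requires that scale to be well above a TeV. Point B is the one relevant to the little hierarchy problem. Take the KKLT value $\alpha_{\rm m}=1$, and stabilize $X$ with a superpotential $\propto1/X$, so that $\alpha_{\rm g}=1$. Eq.~(\ref{finitescale}) gives $M_{\rm mirage}=M_{\rm G}m_{3/2}/M_P$, which is about $1.3$ TeV for $m_{3/2}=150$ TeV ($m_0\simeq5$ TeV). At this scale $m_{H_u}^2=0$, $A_t=m_0$, and $m_Q^2=m_U^2=m_0^2/2$, for any $y_t$. These are the soft terms for which \cite{little} needed $\alpha_{\rm m}=2$. The running of the omitted hypercharge term \cite{CJNOY} adds about $0.02\,m_0^2$ to $m_{H_u}^2$, which is comparable to the loop corrections that we have dropped.

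Both models establish existence at the level of the soft terms, and neither is a complete theory. Their Yukawa couplings must lie on the trajectory (\ref{ray}). The $SU(5)$ model also needs two tunings of superpotential parameters, for the light doublets and for the $X^3$ term. Integrating out $\Sigma$ generates $\mu$ and $B$ parameters of order $m_{3/2}$, which must be adjusted by hand; as in \cite{DMM}, we treat them as free. We have not addressed the light fermion masses, or proton decay in the $SU(5)$ model.

In conclusion, mirage unification at a deflected scale need not be confined to the gauginos. At one loop it extends to the trilinear couplings and scalar masses, independently of the F terms, exactly when the messenger threshold satisfies Eqs.~(\ref{c1})--(\ref{c3}). Gauge messengers and messenger-matter couplings each provide solutions, including one with a TeV mirage scale for $\alpha_{\rm m}=1$. For nonnegative weights, ordinary messengers provide none, and Eq.~(\ref{electron}) bounds how closely any collection of them can approach the unified pattern.

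\end{document}
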